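# Burst-deletion codes with nearly optimal redundancy for every burst length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schoeny, Wachter-Zeh, Gabrys and Yaakobi constructed binary codes that correct a burst of $b$ deletions with redundancy $\log n+(b-1)\log\log n+b-\log b$. The lower bound is about $\log n+b-1$. A later construction removed the $\log\log n$ term, but has redundancy at least $\log n+2b-\log b-2$. We prove that the optimal redundancy is $\log n+b+O(\log\log(4b))$, uniformly for $1\le b\le n/3$. For bursts of at most $b$ deletions we obtain $\log n+b+O(\log(2b))$. Both results extend to every alphabet size.

## 1. Introduction

Let $\Sigma=\{0,\dots,q-1\}$. A code $\mathcal C\subseteq\Sigma^n$ *corrects a $b$-burst* if no two codewords can produce the same word by the deletion of $b$ consecutive symbols. Its redundancy is $\log(q^n/|\mathcal C|)$. Let $\mathrm{red}(n,b,q)$ be the least redundancy of such a code. Let $\mathrm{red}_{\le}(n,b,q)$ be the least redundancy of a code that corrects an $\ell$-burst for every $\ell\le b$. The corresponding insertion problems are equivalent [1].

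Logarithms are binary. The constants in $O(\cdot)$ and $\mathrm{poly}(\cdot)$ are **absolute** unless a subscript says otherwise.

### Previous results

The lower bound of Levenshtein [2], made non-asymptotic in [1] and extended to all $q$ in [3], gives
$$\mathrm{red}_{\le}(n,b,q)\ \ge\ \mathrm{red}(n,b,q)\ \ge\ \log n+b\log q-\log 6\qquad(n\ge 3b).\tag{1}$$
In its precise form it is asymptotically tight for $q=2$ and $b\le2$ [2], and for fixed $n,b$ as $q\to\infty$ [4].

The main theorem of Schoeny et al. [1] is the upper bound quoted in the abstract. The best subsequent result for fixed $b$ and $q$ is $\log n+O_{q,b}(1)$, due to Sun, Lu, Zhang and Ge [5]. They read a word as $n/b$ symbols from an alphabet of size $q^b$, and correct the replacement of two adjacent symbols by one arbitrary symbol. By their own sphere-packing bound [5, Theorem 2], every such code has redundancy at least $\log(n/b)+2b\log q-2$. Its size is therefore smaller than (1) allows by a factor $\Omega(q^b/b)$. For long bursts, the greedy bound $2\log n+b\log q$ is better than both constructions.

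For bursts of at most $b$ deletions, with $b$ and $q$ fixed, the bounds in [6, 7] have the form $\log n+O_{q,b}(\log\log n)$. Ye and Ge [8] recently obtained $\log n+O_{q,b}(1)$.

### New results

**Theorem 1.** For all $q\ge2$ and $1\le b\le n$, the set $\Sigma^n$ can be partitioned into $nq^b(\log(4qb))^{O(1)}$ codes that correct a $b$-burst. Hence, for $n\ge3b$,
$$\mathrm{red}(n,b,q)=\log n+b\log q+O(\log\log(4qb)).$$

**Theorem 2.** For all $q\ge2$ and $1\le b\le n$, the set $\Sigma^n$ can be partitioned into $nq^b(2b\log q)^{O(1)}$ codes that correct a burst of at most $b$ deletions. Hence, for $n\ge3b$,
$$\mathrm{red}_{\le}(n,b,q)=\log n+b\log q+O(\log(2b\log q)).$$

For binary codes and bursts of exactly $b$ deletions, the comparison is as follows.

| Result | Redundancy minus $(\log n+b)$ |
|---|---|
| Lower bound (1) | at least $-\log 6$ |
| Greedy bound | $\log n$ |
| Schoeny et al. [1] | $(b-1)\log\log n-\log b$ |
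| Sun et al. [5] | $O_b(1)$, and at least $b-\log b-2$ |
| **Theorem 1** | $O(\log\log(4b))$ |

Thus the ratio between the upper and lower bounds on the code size drops from exponential in $b$ to polylogarithmic in $b$. The burst length may grow with $n$, even linearly. In Theorem 2, the new content relative to [8] is the dependence on $b$ and $q$.

We do not determine the redundancy up to an absolute additive constant. The implied constants are not optimised, so we claim no improvement when $b=1$ or when both $b$ and $q$ are small. We do not address efficient encoding.

## 2. Preliminaries

Write $x(t)$ for the $t$-th symbol of $x$. Two words $x,y$ of equal length are *$b$-confusable with cuts $i\le i'$* if deleting positions $(i,i+b]$ from $x$ and positions $(i',i'+b]$ from $y$ gives the same word. We always call this word $z$. Equivalently,
$$x(t)=y(t)\ \text{ for } t\notin(i,i'+b],\qquad y(t)=x(t+b)\ \text{ for } t\in(i,i'].\tag{2}$$
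We name the two words so that $i\le i'$. Our task is to colour words so that distinct confusable words get different colours. Adding zeros at the ends of all words preserves confusability.

Suppose $i<i'$. If $x(i+1)=y(i+1)$, then (2) also holds with $i+1$ in place of $i$. If $x(i'+b)=y(i'+b)$, it holds with $i'-1$ in place of $i'$. So we can always make the cuts *tight*: either $i=i'$, or $i+1$ and $i'+b$ are the first and last positions where $x$ and $y$ differ.

Strings are identified with integers in base $q$. The letter $C$ denotes a sufficiently large absolute constant.

**The lower bound.** We recall the proof of (1) from [1, 3], which does not need $b\mid n$. The set $\mathcal D(x)$ of results of a $b$-burst has size $1+|\{t:x(t)\ne x(t+b)\}|$ [2]. A burst deletes one symbol from each residue class of positions modulo $b$, so it cannot increase this quantity. Therefore
$$|\mathcal C|\le\sum_{z\in\Sigma^{n-b}}\frac1{|\mathcal D(z)|}=q^{n-b}\,\mathbb E\frac1{1+\mathrm{Bin}(n-2b,1-1/q)}\le\frac{q^{n-b}}{(n-2b+1)(1-1/q)}.$$
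This gives (1). It remains to construct the two partitions.

The first tool is the syndrome compression of Sima, Gabrys and Bruck [9].

**Lemma 3.** Let $\mathcal S$ be a set of at most $D$ integers in $[0,2^B)$. The least prime $\rho(\mathcal S)$ modulo which they are all distinct is at most $\mathrm{poly}(2DB)$.

*Proof.* At most $D^2B$ primes divide a difference of two distinct elements. The $k$-th prime is $O(k^2)$. ∎

**Lemma 4 (swap checksum).** For every $N\ge1$ there is a function $G_N$ on pairs of strings of equal length, taking at most $4N$ values, with the following property. If $(U',V')\ne(U,V)$ is obtained by swapping the entries of $U$ and $V$ on an interval of at most $N$ positions, then $G_N(U',V')\ne G_N(U,V)$.

*Proof.* Put $u=\lceil\log N\rceil$. Let $\nu(k)$ be the largest $s\le u$ with $2^s\mid k$. Any nonempty interval of at most $2^u$ integers has a unique element that maximises $\nu$.

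Let $t_1<t_2<\cdots$ be the positions where $U$ and $V$ differ. With $e_0,\dots,e_u$ the standard basis of $\mathbb F_2^{u+1}$, define
$$G_N(U,V)=\sum_{k:\,U(t_k)>V(t_k)}e_{\nu(k)}.$$
A swap preserves the positions $t_k$. It adds $\sum_{k\in I}e_{\nu(k)}$ for a nonempty interval $I$ of at most $N$ integers, and this sum is nonzero. ∎

The next lemma is a form of robust Gray code; compare Lolck and Pagh [10].

**Lemma 5 (robust counter).** For every $K\ge1$ there are an integer $S=O(\log\log(4K))$ and a linear map $\lambda$ on $\mathbb F_2^K$, taking $K(\log(4K))^{O(1)}$ values, with the following property. If $v$ is within Hamming distance $6$ of the indicator vector of an interval $J$, and $\lambda(v)=0$, then $|J|\le S$.

*Proof.* Let $s=\lceil\log(4K)\rceil$. Let $g_0,g_1,\dots$ be a Gray code, that is, a list of $\mathbb F_2^s$ in which consecutive vectors differ in one bit. By the Varshamov bound there is a systematic code $g\mapsto(g,\phi(g))$ with distance at least $9$ and $u=O(\log s)$ check bits.

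Define a walk in $\mathbb F_2^{s+3u}$. Round $t$ leads from $(g_t,\phi(g_t),\phi(g_t),\phi(g_t))$ to the corresponding vector for $t+1$ in exactly $1+3u$ steps. It first updates the Gray part. It then updates the three check blocks in turn, one coordinate per step; a step may change nothing. Let $\lambda$ send the $w$-th basis vector to the $w$-th increment of the walk. This increment has weight at most one.

Under the hypothesis, two states that are $|J|$ steps apart have distance at most $6$. In any state of round $t$, at least two check blocks have the form $\phi(g_a)$ with $a\in\{t,t+1\}$, and the Gray part is within distance one of each such $g_a$. Hence some check block has this form in both states, say with indices $a$ and $a'$.

The codewords of $g_a$ and $g_{a'}$ then have distance at most $8$, so $a=a'$. The two states lie in equal or consecutive rounds, and we can take $S=2(1+3u)$. ∎

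## 3. Reduction to nearby bursts

Put $L=\log(4qb)$. As in [1], write a word whose length is divisible by $b$ column by column in an array with $b$ rows. Denote its columns by $x_1,x_2,\dots$. Call two arrays *close* if they are $b$-confusable with $i'-i\le8b$. In Section 4 we prove the following.

**Proposition 6.** Arrays with $b$ rows and any number of columns can be coloured with $bq^bL^{O(1)}$ colours so that distinct close arrays get different colours.

Here we deduce Theorem 1. Prepend a zero column and append zeros, so that every word becomes an array with $m=O(n/b)$ columns. When defining the labels below, extend arrays by zero columns in both directions.

**Labels.** We use the colour reduction of Cole and Vishkin [11]. For nonnegative integers $a,a'$, put $\chi(a,a')=0$ if $a=a'$. Otherwise put $\chi(a,a')=2k+a_k+1$, where $k\ge0$ is the lowest binary digit in which they differ and $a_k$ is that digit of $a$. Then $\chi(a,a')=\chi(a',a'')$ only if $a=a'=a''$.

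Apply the map $(a_j)_j\mapsto(\chi(a_j,a_{j+1}))_j$ four times to the sequence of columns. The resulting labels $\gamma_j(x)$ have these properties.

- The label $\gamma_j$ depends only on $x_j,\dots,x_{j+4}$. It is zero exactly when these five columns are equal.
- If $\gamma_j=\gamma_{j+1}$, then both are zero.
- We have $0\le\gamma_j<\Gamma$ for some $\Gamma=O(\log\log(4L))$.

Following the differential Varshamov–Tenengolts construction [12], put $f_j=(\gamma_j-\gamma_{j+1})\bmod\Gamma\in[0,\Gamma)$. Let $F=\sum_j f_j$ and $H=\sum_j jf_j$. Note that $\Gamma\mid F$. Let $\pi_1\le\dots\le\pi_F$ be the list in which each $j$ occurs $f_j$ times.

**The colouring.** Put $D=C\Gamma^2$. The colour of $x$ consists of:

1. $F\bmod14\Gamma$ and $H\bmod C\Gamma m$;
2. the $D$ sums $\sum_{k\equiv a\ (\mathrm{mod}\ D)}\pi_k$, each taken modulo $D$;
3. the colour of $\hat x$ from Proposition 6, where $\hat x$ is obtained by shortening every run of more than $7$ equal columns to length $7$.

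Since $D^D=2^{O(\Gamma^3)}=L^{O(1)}$, there are $nq^bL^{O(1)}$ colours.

Suppose that $x\ne y$ are confusable and have the same colour. Put $p=\lceil i/b\rceil$ and $p'=\lceil i'/b\rceil$. Then $x_j=z_j$ for $j<p$, and $x_{j+1}=z_j$ for $j>p$. The same holds for $y$ with $p'$ in place of $p$.

**The labels of $x$ and $y$ agree.** We have $f_j(x)=f_j(z)$ for $j<p-5$, and $f_{j+1}(x)=f_j(z)$ for $j>p$. Thus $\Delta=F(x)-F(z)$ is a multiple of $\Gamma$ with $|\Delta|<7\Gamma$, and
$$H(x)-H(z)=\Delta p+\sum_{j>p}f_j(z)+O(\Gamma).$$
The analogous statements hold for $y$. Component 1 therefore gives $F(x)=F(y)$ and $H(x)=H(y)$, whence
$$\sum_{p<j\le p'}\bigl(f_j(z)-\Delta\bigr)=O(\Gamma).$$

The lists $\pi(x)$ and $\pi(y)$ can differ only in entries lying in $[p-5,p'+1]$. There are two cases.

- If $\Delta\ne0$, all terms of the last sum are nonzero and have the same sign. So $p'-p=O(\Gamma)$.
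- If $\Delta=0$, only $O(\Gamma)$ entries lie in $[p-5,p'+1]$. Moreover, $\pi_k(x)$ and $\pi_k(y)$ are both within $O(1)$ of $\pi_k(z)$.

In both cases the lists differ only within $O(\Gamma^2)$ consecutive indices, and corresponding entries differ by $O(\Gamma)$. Component 2 forces $\pi(x)=\pi(y)$. Hence $f(x)=f(y)$ and $\gamma(x)=\gamma(y)$.

**The shortened arrays are close.** Since the labels agree, the runs of more than $7$ equal columns occupy the same indices in $x$ and $y$. We can therefore shorten both arrays by removing the same indices, while keeping any $7$ prescribed indices.

If $p'<p+6$, keep all of $[p,p'+1]$. Then $\hat x$ and $\hat y$ are distinct and close.

Suppose $p'\ge p+6$. For $p<j<p'$ we have $y_j=x_{j+1}$. So for $p<j<p'-4$ we have $\gamma_j(x)=\gamma_j(y)=\gamma_{j+1}(x)$, and these labels vanish. It follows that columns $p+1,\dots,p'$ of both arrays all equal one fixed column.

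Keep the indices $p,p+1,p',p'+1$. Each removed column is the same in $x$ and $y$, and its removal preserves (2) with adjusted cuts. At most $9$ columns of $[p,p'+1]$ remain. So again $\hat x$ and $\hat y$ are distinct and close.

In both cases this contradicts the agreement in component 3. Theorem 1 follows. ∎

## 4. Proof of Proposition 6

The row sums cost $q^b$ colours and reveal the deleted symbols. The difficulty is to locate the burst with only about $b$ further colours.

Moving a burst swaps two adjacent columns on an interval of rows. We group the rows into windows. The parity of the number of inversions in a window detects such a swap, unless the two columns agree on that window. If they do agree, one of the two copies is redundant, and we replace it in the row sums by other data. This makes room for a more expensive checksum. The replacement is in the spirit of the sequence-replacement encoder in [1, Appendix B].

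### 4.1 A first checksum

We may add zero columns at both ends, so we assume that all columns mentioned below exist. Close arrays differ within at most $10$ consecutive columns.

Suppose $s_j(x)\in\mathbb Z_M$ depends only on $x_j,\dots,x_{j+9}$. To *record* $s$ means to store the $19$ sums $\sum_{j\equiv a\ (\mathrm{mod}\ 19)}s_j(x)$. This costs a factor $M^{19}$ in the number of colours. Close arrays with the same record satisfy $s_j(x)=s_j(y)$ for **every** $j$, because at most one term of each sum can differ.

**Lemma 7.** There is a function $\Xi_0$ with $\mathrm{poly}(2b\log q)$ values that separates distinct close arrays having the same row sums modulo $q$.

*Proof.* For a block $X$ of $10$ columns, let $\mathcal N(X)$ be the set of blocks that are confusable with $X$ and have the same row sums modulo $q$. It contains $X$.

Given $X$ and the cuts, (2) determines the other block except for one symbol in each row. The row sums determine those symbols. So $|\mathcal N(X)|=O(b^2)$. For $X=(x_j,\dots,x_{j+9})$, record $\rho=\rho(\mathcal N(X))$ and $X\bmod\rho$, and apply Lemma 3. ∎

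Fix a sufficiently large absolute constant $C_0$. Let $h$ be the least integer with
$$q^h\ge(2b\log q)^{C_0}.$$
Then $q^h\ge b$ and $h\log q=O(L)$. If $b<7h$, then $b\log q=O(L)$, and the row sums together with $\Xi_0$ already prove the proposition. Assume from now on that $b\ge7h$.

### 4.2 The colouring

The first $h$ rows form the *head*, and the other rows form the *body*. Write $\mathrm{hd}(X)\in[0,q^h)$ for the head of a column $X$.

Divide the body, from top to bottom, into *windows* $1,\dots,K$, each consisting of between $6h$ and $12h$ consecutive rows. Divide each window into three *cells* of at least $2h$ rows, and give these cells the classes $0,1,2$. Write $X[w]$ and $X[c]$ for the restrictions of $X$ to a window $w$ and a cell $c$. Thus $0\le X[c]<Q_c$, where $Q_c=q^{|c|}$.

*Pair $j$* is the pair of columns $(x_j,x_{j+1})$. It is *tied* in window $w$ if $x_j[w]=x_{j+1}[w]$. Let $w_j(x)$ be its first tied window, or $0$ if there is none.

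If $w_j(x)\ne0$, we say that pair $j$ *escapes* at the cell of class $j\bmod3$ in window $w_j(x)$. Define
$$\varepsilon_{j,c}(x)=\begin{cases}Q_c+\mathrm{hd}(x_{j+1})-x_j[c]&\text{if pair $j$ escapes at $c$,}\\0&\text{otherwise.}\end{cases}$$
At an escape, adding $\varepsilon_{j,c}$ replaces the tied value $x_j[c]$ by the out-of-range value $Q_c+\mathrm{hd}(x_{j+1})$.

Let $\Xi(x)$ consist of the record of $(w_j)_j$ and the function $\Xi_0$ applied to the body, which is an array with $b-h$ rows. The function $\Xi$ **depends only on the body**. It has $\mathrm{poly}(2b\log q)$ values, with an exponent independent of $C_0$. We choose $C_0$ large enough to regard $\Xi(x)$ as an element of $\mathbb Z_{q^h}$.

Take $\lambda$ and $S$ from Lemma 5, and put $N=12hS$. The colour of $x$ has the following components.

**(a)** For each cell $c$, the sum $\sum_j\bigl(x_j[c]+\varepsilon_{j,c}(x)\bigr)$ modulo $Q_c+q^h$.

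**(b)** The sum $\Xi(x)+\sum_j\mathrm{hd}(x_j)$ modulo $q^h$.

**(c)** The vector $\lambda(\sigma(x))$, where $\sigma_w(x)$ is the parity of the number of inversions in the sequence $(x_j[w])_j$.

**(d)** The record of the following label of pair $j$. Let $U,V$ be the heads of its two columns. A *splice* of $(U,V)$ consists of the first $s$ symbols of $U$ followed by the last $h-s$ symbols of $V$, for some $0\le s\le h$. Let $\rho$ be the prime that Lemma 3 assigns to the set of splices. The label is $(\rho,\ U\bmod\rho,\ V\bmod\rho)$.

**(e)** The record of the following $S$ bits of pair $j$: for each residue $a$ modulo $S$, the parity of the number of tied windows $w\equiv a$.

**(f)** The records of $G_N$ applied to the two heads of pair $j$, and of $G_N$ applied to its two bodies.

There are at most $b$ cells, and $Q_c\ge q^{2h}$. So (a) and (b) together have at most $q^b(1+q^{-h})^b\le3q^b$ values. Component (c) has $bL^{O(1)}$ values. Components (d), (e) and (f) have $L^{O(1)}$ values, because $h\log q=O(L)$ and $S=O(\log L)$. The total is $bq^bL^{O(1)}$.

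### 4.3 Correctness

Let $x,y$ be close arrays with the same colour, and take tight cuts. We show that $x=y$.

Let $A$ be the column formed by the $b$ symbols deleted from $x$, each placed in its own row. Define $A'$ in the same way for $y$. The deletions keep every remaining symbol in its row. So (a) and (b) give
$$A[c]+\sum_j\varepsilon_{j,c}(x)\equiv A'[c]+\sum_j\varepsilon_{j,c}(y)\pmod{Q_c+q^h},\tag{3}$$
$$\mathrm{hd}(A)+\Xi(x)\equiv\mathrm{hd}(A')+\Xi(y)\pmod{q^h}.\tag{4}$$

**Step 1: if $\mathrm{hd}(x_j)=\mathrm{hd}(y_j)$ for all $j$, then $x=y$.**

Component (b) gives $\Xi(x)=\Xi(y)$, so $w_j(x)=w_j(y)$ for all $j$.

The tied values also agree. Indeed, if $x(t)=x(t+b)$ and $y(t)=y(t+b)$, then (2) gives $x(t)=y(t)$ in each of the cases $t\le i$, $i<t\le i'$ and $t>i'$.

Hence $\varepsilon_{j,c}(x)=\varepsilon_{j,c}(y)$ for all $j$ and $c$. By (3), the bodies of $A$ and $A'$ are equal. So the bodies of $x$ and $y$ have equal row sums. They are close as arrays with $b-h$ rows, and they have the same value of $\Xi_0$. By Lemma 7 they are equal.

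**Step 2: reduction to two adjacent columns.**

Component (d) gives two implications for every $j$.

- If $\mathrm{hd}(y_j)$ is a splice of the heads of $(x_j,x_{j+1})$, then $\mathrm{hd}(y_j)=\mathrm{hd}(x_j)$.
- If $\mathrm{hd}(x_{j+1})$ is a splice of the heads of $(y_j,y_{j+1})$, then $\mathrm{hd}(x_{j+1})=\mathrm{hd}(y_{j+1})$.

Suppose that $(i,i']$ is nonempty and lies neither in the head of one column nor in the body of one column.

If position $i+1$ is in the head of column $j$, then $(i,i']$ contains the rest of that head. By (2) the first implication applies. This contradicts $x(i+1)\ne y(i+1)$.

If position $i'$ is in the head of column $j$, then $(i,i']$ contains the beginning of that head. By (2) the second implication applies. This contradicts $x(i'+b)\ne y(i'+b)$.

So positions $i+1$ and $i'$ lie in the bodies of two columns $j_1<j_2$. By (2), the heads of $x$ and $y$ agree outside columns $j_1+1,\dots,j_2+1$, and $\mathrm{hd}(y_j)=\mathrm{hd}(x_{j+1})$ for $j_1<j\le j_2$. Both implications apply to each such $j$. Hence all heads agree, and Step 1 finishes the proof.

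We may therefore assume that, for some $p$,
$$i=(p-1)b+r,\qquad i'=(p-1)b+r',$$
where either $0\le r\le r'\le h$ or $h\le r\le r'\le b$. The arrays differ only in columns $p$ and $p+1$. With $Z=z_p$,
$$(x_p,x_{p+1})=\begin{cases}(Z,A)&\text{in rows}\le r,\\(A,Z)&\text{in rows}>r,\end{cases}\qquad(y_p,y_{p+1})=\begin{cases}(Z,A')&\text{in rows}\le r',\\(A',Z)&\text{in rows}>r'.\end{cases}\tag{5}$$

Only pairs $p-1,p,p+1$ can contribute differently to the two sides of (3). For each cell $c$, exactly one of these three indices $j$ is congruent to the class of $c$ modulo $3$. Call it the *owner* of $c$. Then
$$A[c]+\varepsilon_{j,c}(x)\equiv A'[c]+\varepsilon_{j,c}(y)\pmod{Q_c+q^h}.\tag{6}$$

We will repeatedly use the following fact, and its counterpart with $x$ and $y$ interchanged.

> **Detection.** If the owner of $c$ escapes at $c$ in $x$, and its tied value is $A[c]$, then it also escapes at $c$ in $y$.

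Indeed, the left side of (6) then lies in $[Q_c,Q_c+q^h)$. Without an escape in $y$, the right side would lie in $[0,Q_c)$.

**Step 3: the case $r'\le h$.**

The bodies of $x_p$ and $y_p$ are those of $A$ and $A'$. All other bodies agree. We claim that $A[c]=A'[c]$ for every cell $c$.

If the owner is $p+1$, then $\varepsilon_{p+1,c}$ depends only on the body of column $p+1$ and on column $p+2$. These agree in $x$ and $y$, so (6) proves the claim.

If the owner is $p-1$ or $p$, Detection shows that it escapes at $c$ in both arrays or in neither. If it escapes in neither, (6) proves the claim. If it escapes in both, then $A[c]$ and $A'[c]$ equal the same entry of a neighbouring column.

Thus the bodies of $x$ and $y$ agree, and $\Xi(x)=\Xi(y)$. By (4), $A=A'$. By (5), $y$ is obtained from $x$ by swapping columns $p$ and $p+1$ on the rows $(r,r']$ of the head. Component (f) and Lemma 4 give $x=y$.

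**Step 4: the case $r\ge h$, when pair $p$ has a tied window in $x$ or in $y$.**

By (5), all heads agree except possibly in column $p+1$. Also by (5), a tied value of pair $p$ at a cell $c$ equals $A[c]$ in $x$, and equals $A'[c]$ in $y$.

By Detection, pair $p$ escapes at the same cell $c$ in both arrays. Equation (6) becomes
$$Q_c+\mathrm{hd}(x_{p+1})\equiv Q_c+\mathrm{hd}(y_{p+1})\pmod{Q_c+q^h}.$$
So all heads agree, and Step 1 applies.

**Step 5: the case $r\ge h$, when pair $p$ has no tied window in either array.**

Let $\beta\le\beta'$ be the windows containing rows $\max(r,h+1)$ and $\max(r',h+1)$. Put $J=[\beta,\beta']$.

Consider a window $w$ other than the at most six windows
$$\beta,\quad\beta',\quad w_{p-1}(x),\quad w_{p-1}(y),\quad w_{p+1}(x),\quad w_{p+1}(y).$$
By (6), $A[w]=A'[w]$. If $w\notin J$, the sequences $(x_j[w])_j$ and $(y_j[w])_j$ are identical. If $w\in J$, they differ by a transposition of two unequal adjacent entries, so their inversion parities differ.

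Thus $\sigma(x)+\sigma(y)$ is within distance $6$ of the indicator vector of $J$. Component (c) and Lemma 5 give
$$|J|\le S,\qquad\text{and hence}\qquad r'-r\le N.$$

Columns $p-1$ and $p+2$, and the head of column $p$, agree in $x$ and $y$. So (6) shows that $A[c]=A'[c]$ whenever the owner of $c$ escapes at $c$ in both arrays or in neither. This covers all cells owned by $p$. We now show that it covers the other cells too.

*Above $J$.* Here $x_p$ and $y_p$ both equal $Z$. So pair $p-1$ has the same tied windows above $J$ in both arrays, and hence the same escapes there. Column $p+1$ holds $A$ in $x$ and $A'$ in $y$, so Detection applies to pair $p+1$. Therefore $A$ and $A'$ agree on all windows above $J$.

*Pair $p+1$.* Below $J$, both $x_{p+1}$ and $y_{p+1}$ equal $Z$. So these columns agree on all windows outside $J$, and pair $p+1$ has the same tied windows outside $J$. Since $|J|\le S$, component (e) shows that it has the same tied windows everywhere. Its escapes therefore agree.

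*Below $J$.* Here column $p$ holds $A$ in $x$ and $A'$ in $y$, so Detection applies to pair $p-1$. Together with the previous paragraph, this shows that $A$ and $A'$ agree on all windows below $J$.

*Pair $p-1$.* Now $x_p$ and $y_p$ agree on all windows outside $J$. By (e), the tied windows of pair $p-1$ agree everywhere, and so do its escapes.

Consequently the bodies of $A$ and $A'$ are equal. By (5), the body of $y$ is obtained from that of $x$ by swapping columns $p$ and $p+1$ on at most $N$ consecutive rows. By (f), the bodies of $x$ and $y$ are equal. Finally (4) gives $\mathrm{hd}(A)=\mathrm{hd}(A')$, so $x=y$. ∎

## 5. Bursts of at most $b$ deletions

We now prove Theorem 2. As in Lenz and Polyanskii [6], we locate the burst by summing the positions of markers. We choose the markers by a local rule that works for every word. The rule is related to string synchronizing sets [13] and uses the ruling-set algorithm of [14]. We finish with checksums on overlapping blocks, a device also used in [8].

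### 5.1 Markers

Extend words by zeros in both directions, and put $\tau=2b$. The *context* at $t$ is the string $x(t)\cdots x(t+2\tau-1)$. Call $t$ *regular* if its context has a period at most $\tau$. Two distinct irregular positions at distance at most $\tau$ have different contexts, since otherwise their distance would be a period.

If $t$ and $t+1$ are both regular, then either context determines the other. To see this, let $d,d'\le\tau$ be periods of the contexts at $t$ and $t+1$, and put $e=t+2\tau$. We claim that $x(e)=x(e-d)$. This is immediate if $d=d'$. Otherwise $d+d'<2\tau$, and
$$x(e)=x(e-d')=x(e-d'-d)=x(e-d).$$
The other direction is symmetric.

Encode each context with $B=\lceil2\tau\log q\rceil$ bits. Start with the set of irregular positions and perform rounds $s=1,\dots,B$. In round $s$, remove every position whose $s$-th bit is $1$ and which is within distance $\tau$ of a remaining position whose $s$-th bit is $0$. The survivors are the *markers*.

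Put $R=(B+2)\tau=O(b^2\log q)$. The markers have three properties.

**(M1)** Distinct markers are more than $\tau$ apart.

**(M2)** Whether $t$ is a marker is determined by the string $x(t-R)\cdots x(t+R)$.

**(M3)** If $x\ne y$, then the first and the last position where they differ are each within distance $R$ of a marker of $x$ or of $y$.

For (M1), two irregular positions within distance $\tau$ differ in some bit, so they cannot both survive that round. Property (M2) holds because each round looks only a distance $\tau$.

For (M3), let $a$ be the first differing position. The contexts of $x$ and $y$ agree at $a-2\tau$ and differ at $a-2\tau+1$. So one of these two positions is irregular in one of the words. A position removed in some round is within distance $\tau$ of a survivor of that round. Hence every irregular position is within distance $B\tau$ of a marker. The last differing position is treated symmetrically.

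List the markers as $\pi_1<\dots<\pi_F$, and put $H=\sum_{k=1}^F\pi_k$. Set $\pi_k=-3R$ for $k\le0$ and $\pi_k=n+3R$ for $k>F$.

### 5.2 A preliminary colouring

The preliminary colour of $x$ consists of the $b$ sums $\sum_{t\equiv s\ (\mathrm{mod}\ b)}x(t)$ modulo $q$, together with $F\bmod CR$ and $H\bmod CR^2n$. There are $nq^b\,\mathrm{poly}(R)$ preliminary colours.

Call $x\ne y$ a *conflict* if they have the same preliminary colour and are $\ell$-confusable for some $1\le\ell\le b$. Consider a conflict, with tight cuts. The first $b$ sums determine any $b$ consecutive symbols from the others, so $i\ne i'$. Thus $a=i+1$ and $a'=i'+\ell$ are the first and last differing positions.

By (M2), $\Delta=F(x)-F(z)$ is $O(R)$, and
$$H(x)-H(z)=\Delta i+\ell\cdot|\{\text{markers of $z$ after }i\}|+O(R^2).$$
The analogous formula holds for $y$. The preliminary colour therefore gives $F(x)=F(y)$ and $H(x)=H(y)$. If $\mu$ is the number of markers of $z$ in $(i,i']$, then
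$$\Delta(i'-i)-\ell\mu=O(R^2).$$
By (M1), $\ell\mu\le(i'-i)/2+b$. There are two cases.

- If $\Delta\ne0$, then $i'-i=O(R^2)$.
- If $\Delta=0$, then $\mu=O(R^2)$. Moreover, the $k$-th markers of $x$ and $y$ are both within $O(R)$ of the $k$-th marker of $z$.

Outside $I=[a-R,a'+R]$, the two words have the same markers, with the same indices. Put $D=CR^2$. In both cases, $I$ contains fewer than $D$ markers of each word, and $|\pi_k(x)-\pi_k(y)|\le D$ for all $k$. Together with (M3), this gives:

> **(M4)** In each of $x$ and $y$, both $a$ and $a'$ are within distance $R+D$ of markers lying in $I$.

### 5.3 Removing the conflicts

For $0\le k\le F/D$, let $U_k(x)$ be the substring of $x$ on the interval
$$[\pi_{kD}-R,\ \pi_{(k+2)D}+R].$$
For a conflict, choose $k$ so that the index of the first marker in $I$ lies in $(kD,(k+1)D]$. Then $\pi_{kD}<a-R$ and $\pi_{(k+2)D}>a'+R$, and these two positions are the same in both words. Therefore
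$$U_k(x)\ne U_k(y),\qquad U_{k'}(x)=U_{k'}(y)\quad\text{for }|k'-k|\ge2.\tag{7}$$

Form a graph on strings by joining $U_k(x)$ to $U_k(y)$ for every conflict, with this choice of $k$. We bound its degree.

By (M2), a vertex $U$ determines its markers at distance at least $R$ from its ends. There are at most $2D+1$ of them. By (M4), this leaves $O(D^2)$ possibilities for each of $a$ and $a'$, measured from the start of $U$.

Fix $a$, $a'$ and $\ell$, and fix whether $U$ plays the role of $x$ or of $y$. Then (2), with $\ell$ in place of $b$, determines the neighbour except for $\ell$ consecutive symbols. Equality of the first $b$ sums determines those symbols. So the maximum degree is $O(bD^4)$.

The graph therefore has a proper colouring $\kappa$ with values in $\mathbb Z_M$, where $M=\mathrm{poly}(R)$. Add to the preliminary colour the two sums
$$\sum_{k\text{ even}}\kappa(U_k(x))\qquad\text{and}\qquad\sum_{k\text{ odd}}\kappa(U_k(x)).$$
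By (7), the two words of any conflict differ in one of these sums. The total number of colours is $nq^b\,\mathrm{poly}(R)=nq^b(2b\log q)^{O(1)}$. This proves Theorem 2. ∎

## References

1. C. Schoeny, A. Wachter-Zeh, R. Gabrys, E. Yaakobi. Codes correcting a burst of deletions or insertions. arXiv:1602.06820.
2. V. I. Levenshtein. Asymptotically optimum binary code with correction for losses of one or two adjacent bits. *Problemy Kibernetiki* 19 (1967), 293–298.
3. S. Wang, Y. Tang, J. Sima, R. Gabrys, F. Farnoud. Non-binary codes for correcting a burst of at most $t$ deletions. arXiv:2210.11818.
4. C. Wang, X. Kong, E. Yaakobi, T. M. Duman. Bounds on multiple $b$-burst deletion-correcting codes. arXiv:2606.01245.
5. Y. Sun, Z. Lu, Y. Zhang, G. Ge. Asymptotically optimal codes for $(t,s)$-burst error. arXiv:2403.11750.
6. A. Lenz, N. Polyanskii. Optimal codes correcting a burst of deletions of variable length. arXiv:2001.06641.
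7. W. Song, K. Cai, T. Q. S. Quek. New construction of $q$-ary codes correcting a burst of at most $t$ deletions. arXiv:2401.05859.
8. Z. Ye, G. Ge. Substring edit correcting codes and optimal single burst-deletion correcting codes. arXiv:2610.05696.
9. J. Sima, R. Gabrys, J. Bruck. Syndrome compression for optimal redundancy codes. ISIT 2020.
10. D. R. Lolck, R. Pagh. Shannon meets Gray: noise-robust, low-sensitivity codes with applications in differential privacy. SODA 2024.
11. R. Cole, U. Vishkin. Deterministic coin tossing with applications to optimal parallel list ranking. *Information and Control* 70 (1986), 32–53.
12. T. T. Nguyen, K. Cai, P. H. Siegel. A new version of $q$-ary Varshamov–Tenengolts codes with more efficient encoders: the differential VT codes and the differential shifted VT codes. *IEEE Trans. Inform. Theory* 70 (2024).
13. D. Kempa, T. Kociumaka. String synchronizing sets: sublinear-time BWT construction and optimal LCE data structure. STOC 2019.
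14. B. Awerbuch, A. V. Goldberg, M. Luby, S. A. Plotkin. Network decomposition and locality in distributed computation. FOCS 1989.
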